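\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Coloring lines in space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note gives a short proof of Tomon's theorem that a triangle-free intersection graph of $n$ lines in $\mathbb{R}^3$ can have chromatic number $\Omega(n^{1/15})$. The proof is self-contained, needs no probabilistic tool beyond linearity of expectation, and yields the stronger bound $\Omega(n^{1/10})$.
\end{abstract}

\section{Introduction}

Our aim is to show, by an elementary counting argument, that lines in space can be hard to color even when no three of them pairwise intersect.

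\subsection{Coloring lines}

How large can the chromatic number of a triangle-free geometric graph be? The \emph{intersection graph} of a family of sets has one vertex for each set, and an edge for each pair of sets that meet. We write $\chi(G)$ and $\alpha(G)$ for the chromatic number and the independence number of a graph $G$. Triangle-free intersection graphs of segments in the plane have unbounded chromatic number \cite{PKK}. However, Fox and Pach \cite{FP} showed that it is at most polylogarithmic in the number of vertices, even for arbitrary curves.

The study of lines in $\mathbb{R}^3$ goes back to a question of Pach, Tardos, and T\'oth \cite{PTT}. Norin (see \cite{D}) found triangle-free intersection graphs of $n$ lines with chromatic number $\Omega(\log\log n)$, and Davies \cite{D} showed that the girth and the chromatic number can both be arbitrarily large. Tomon \cite[Theorem 1.1]{T23} then proved that in the triangle-free case the chromatic number can be as large as $\Omega(n^{1/15})$. To our knowledge this bound has not been improved; see the recent account in \cite{T26}. We prove it with a better exponent.

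\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every positive integer $n$, some family of $n$ lines in $\mathbb{R}^3$ has a triangle-free intersection graph $G$ with $\alpha(G)\leq Cn^{9/10}$. In particular, $\chi(G)\geq n^{1/10}/C$.
\end{theorem}

The proof in \cite{T23} samples from a family of lines containing many points of a three-dimensional grid. It requires a set of integer directions built from a random moment curve over a finite field, lattice point estimates for lines and for planes, a count of maximal independent sets, and Chernoff bounds. We keep its outer frame, the deletion method of Erd\H{o}s \cite{E}, and make two changes.

First, we describe a line by the point at which it crosses a fixed plane, together with a \emph{label} $x$ that gives it the direction $(x,x^2,1)$ on the real moment curve. Whether two lines meet is then a condition on one slope in the plane, so the finite field and the lattice estimates are not needed. Second, we fix a set of points and count the labelings that make their lines disjoint. One injectivity argument (Lemma \ref{lemma:labelings}) does this, and it replaces both the count of maximal independent sets and the concentration inequalities.

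Lemma \ref{lemma:labelings} is inspired by an idea of Pach and Tardos, used in \cite[Lemma 2.5]{T23}: a maximal independent set is determined by the side it takes in each of a few complete bipartite graphs covering the edges. Placing random bipartite graphs on the lines of an incidence structure is also a familiar device in Ramsey theory, see e.g.\ Mattheus and Verstraete \cite{MV}. No result of these papers is used below.

\bigskip
\noindent
\textbf{Organization.} Section \ref{sect:proof} contains the complete proof of Theorem \ref{thm:main}. Section \ref{sect:remarks} gives a small refinement and recalls two open problems.

\section{Labeled points --- Proof of Theorem \ref{thm:main}}\label{sect:proof}

For a point $p=(a,b)\in\mathbb{R}^2$ and a label $x\in\mathbb{R}$, consider the line
$$\ell(p,x)=\{(a+tx,\ b+tx^2,\ t):t\in\mathbb{R}\}.$$
It crosses the plane $\mathbb{R}^2\times\{0\}$ only at $(a,b,0)$, so different points give different lines.

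\begin{lemma}\label{lemma:slope}
Let $p\neq q$. Then $\ell(p,x)$ meets $\ell(q,y)$ if and only if $x\neq y$ and the line $pq$ has slope $x+y$.
\end{lemma}

\begin{proof}
The two lines meet at height $t$ exactly when $q-p=t(x-y)\cdot(1,x+y)$.
\end{proof}

Write $[k]=\{1,\dots,k\}$. Fix an integer $k\geq 2$. We take our labels from $[k]$ and our points from the grid
$$Q=[k^6]\times[k^7].$$
Let $\mathcal{H}$ be the set of lines in the plane that meet $Q$ and have slope in $[2k]$. Each of them has an integer intercept strictly between $-2k^7$ and $k^7$, so $|\mathcal{H}|\leq 2k\cdot 3k^7=6k^8$. The next lemma is the heart of the proof. Note that its bound does not depend on the size of $I$.

\begin{lemma}\label{lemma:labelings}
For every $I\subset Q$, there are at most $2^{k|\mathcal{H}|}$ labelings $f:I\to[k]$ for which the lines $\ell(p,f(p))$, $p\in I$, are pairwise disjoint.
\end{lemma}

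\begin{proof}
For each $H\in\mathcal{H}$, record the set $f(I\cap H)\subset[k]$ of labels that appear on $H$. There are at most $2^{k|\mathcal{H}|}$ possible records, so it suffices to show that such a labeling is determined by its record.

Suppose that two such labelings $f$ and $g$ have the same record, but $f(p)\neq g(p)$ for some $p\in I$. Let $H\in\mathcal{H}$ be the line through $p$ of slope $f(p)+g(p)$. Since $g(p)\in g(I\cap H)=f(I\cap H)$, some $q\in I\cap H$ has $f(q)=g(p)$. Then $f(q)\neq f(p)$, so $q\neq p$, and the line $pq=H$ has slope $f(p)+f(q)$. By Lemma \ref{lemma:slope}, $\ell(p,f(p))$ meets $\ell(q,f(q))$, a contradiction.
\end{proof}

Next, we count the possible triangles.

\begin{lemma}\label{lemma:triangles}
There are at most $k^{22}$ ways to choose distinct $p,q,r\in Q$ and labels $x,y,z\in[k]$ so that $\ell(p,x)$, $\ell(q,y)$, $\ell(r,z)$ pairwise intersect.
\end{lemma}

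\begin{proof}
We use Lemma \ref{lemma:slope}. There are at most $k^3$ choices for the labels, which must be distinct, and $k^{13}$ choices for $p$. The point $q$ lies on the line through $p$ of slope $x+y$, which leaves at most $k^6$ choices. Finally, $r$ is determined: it lies on the line through $p$ of slope $x+z$ and on the line through $q$ of slope $y+z$, and these two slopes differ.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $k=\lceil(2n)^{1/10}\rceil$, $N=k^{10}$, and $m=6k^9$, so that $N\geq 2n$ and $k|\mathcal{H}|\leq m$. Choose a uniformly random $N$-element set $P\subset Q$ and, independently, a uniformly random labeling $f:Q\to[k]$. Let $G_0$ be the intersection graph of the $N$ lines $\ell(p,f(p))$, $p\in P$.

Three given points belong to $P$ and receive three given labels with probability at most $(N/|Q|)^3k^{-3}=k^{-12}$. Lemma \ref{lemma:triangles} counts each possible triangle in all six orders, so the expected number of triangles in $G_0$ is at most $k^{22}k^{-12}/6=N/6$.

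Now condition on $P$. By Lemma \ref{lemma:labelings}, a given $m$-element subset of $P$ gives an independent set with probability at most $2^m/k^m$. The expected number of independent sets of size $m$ is therefore at most
$$\binom{N}{m}\left(\frac{2}{k}\right)^m\leq\left(\frac{2eN}{mk}\right)^m=\left(\frac{e}{3}\right)^m<1.$$

Hence, for some choice of $P$ and $f$, the total number of triangles and of independent sets of size $m$ is at most $N/6+1\leq N/2$. Delete one vertex from each of them. At least $N/2\geq n$ lines remain, and we keep exactly $n$. Their intersection graph $G$ is triangle-free, and $\alpha(G)<6k^9\leq Cn^{9/10}$ for an absolute constant $C$, because $k\leq 2(2n)^{1/10}$. Finally, $\chi(G)\geq n/\alpha(G)\geq n^{1/10}/C$.
\end{proof}

\section{Concluding remarks}\label{sect:remarks}

\subsection{The exponent}

Lemma \ref{lemma:triangles} ignores the fact that $r$ must have integer coordinates. Using it improves the bound on the chromatic number to $\Omega((n/\log n)^{1/9})$, as follows. Take
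$$L=\lceil 8k^5(1+\ln k)\rceil,\qquad Q=[L]\times[kL],\qquad N=k^4L,\qquad m=6k^3L.$$
Then $|\mathcal{H}|\leq 6k^2L$ and $N/m=k/6$, so the estimate for independent sets is unchanged.

Order each triangle so that $x<z<y$, and put $u=y-x$ and $v=z-x$. If $p_1,q_1,r_1$ are the first coordinates of $p,q,r$, the three slope conditions give $u(r_1-p_1)=v(q_1-p_1)$. Thus $q_1-p_1$ is a nonzero multiple of $u/\gcd(u,v)$, which leaves at most $2L\gcd(u,v)/u$ choices for $q$. Grouping the pairs $(u,v)$ by $d=\gcd(u,v)$, we get
$$\sum_{0<v<u<k}\frac{\gcd(u,v)}{u}\leq\sum_{d=1}^{k}\frac{k}{d}\leq k(1+\ln k).$$
There are at most $k|Q|$ choices for $x$ and $p$, so there are at most $2k^3L^3(1+\ln k)$ possible triangles. Each appears with probability at most $(k^2/L)^3$, so the expected number of triangles is at most $2k^9(1+\ln k)\leq N/4$. Now take the least $k\geq 2$ with $N\geq 2n$, so that $n=\Theta(k^9\log k)$. The same deletion gives chromatic number at least $n/m=\Omega(k)$, as claimed.

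\subsection{Large girth and projective space}

Tomon \cite{T23} conjectured that polynomial chromatic number can also be achieved with any fixed girth, and by triangle-free families of lines in real projective space. For fixed girth, the bound $(\log n)^{1-o(1)}$ is proved in \cite{T26}. The argument above settles neither conjecture: it does not remove $4$-cycles, and lines with the same label are parallel, so they meet at infinity.

\end{document}
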